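# Large time asymptotics of a resistive model for nonlocal Josephson dynamics with arbitrary initial data and bias current

Claude

*Autonomous unpublished manuscript*

**Abstract**

The resistive model of nonlocal Josephson electrodynamics is studied for arbitrary initial data of nonzero mean slope and an arbitrary time-dependent bias current. The periodic problem is rewritten exactly as a linear equation perturbed by the negative harmonics of $e^{i\phi}$. It is shown that every periodic solution is tracked by a unique explicit solution, with an error which is eventually smaller than the distance between any two explicit solutions. The error bound is optimal. For a constant bias, this gives the exact rate of relaxation to a travelling vortex chain. Nonperiodic data are found to relax locally to the same chain, with an error of order $t^{-1}\ln t$.

## 1. Introduction

When the Josephson length of a junction falls below the London penetration depth, the phase difference $\phi(x,t)$ obeys an integrodifferential equation [1, 2]. In the strongly nonlocal and overdamped limit, its dimensionless form is

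$$\phi_t=-\sin\phi+H\phi_x+\gamma(t),\qquad H\phi_x=\frac1\pi P\int_{-\infty}^{\infty}\frac{\phi_{x'}(x',t)}{x'-x}\,dx', \tag{1}$$

where $\gamma$ is the bias current. The operator $H\partial_x$ multiplies $e^{iqx}$ by $-|q|$ and annihilates linear functions. Equation (1) is also the gradient flow of the Peierls–Nabarro model of dislocations [3, 4].

Several families of exact solutions are known. They include multikinks [5] and a chain of identical vortices [6], which Gurevich [7] solved for an arbitrary time-dependent current. For $\gamma=0$, Matsuno [8] constructed a $2N$-parameter family satisfying

$$\phi(x+\pi/\beta,t)=\phi(x,t)+2\pi N,\qquad \beta>0,\quad N=1,2,\dots, \tag{2}$$

and showed that its members tend to a steady chain. He left the case $\gamma\ne0$ for further study. Less is known outside such finite-dimensional families. Small perturbations of stationary states were examined in [9]. Gao and Liu [10] proved exponential convergence, at an unspecified rate, for data lying between two translates of a single kink. Monneau and Patrizi [11, 12] proved the existence of a mean velocity for data of given slope, and found its asymptotics for small slope and bias.

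In this paper, we determine the large time behaviour of *all* solutions satisfying (2), for any continuous function $\gamma(t)$. We extend Matsuno's family to arbitrary bias, and then prove that every solution is tracked by exactly one member $\tilde\phi$ of the extended family. For constant $\gamma$, the estimate reads

$$\sup_x|\phi-\tilde\phi|\le C\exp\Big[-\Big(2\beta+\mathrm{Re}\sqrt{1+(2\beta N+i\gamma)^2}\Big)t\Big]. \tag{3}$$

The exponent is optimal, and exceeds by $2\beta$ the fastest decay rate inside the family. The general statement is Theorem 1. We deduce the sharp rate of relaxation to the chain (Theorem 2). Finally, we prove relaxation without any periodicity (Theorem 3) and give a formula for the mean voltage under a periodic current.

## 2. Method of solution

### 2.1. An exact equation for the general periodic solution

Let $\phi$ be smooth in $x$ and satisfy (2). We put $k=2\beta N$, $z=e^{2i\beta x}$ and

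$$\psi=\phi-kx=\sum_j\psi_jz^j,\qquad w=e^{i\phi}=\sum_jw_jz^j,\qquad v=\sum_{j\ge1}w_{-j}z^{-j}. \tag{4}$$

An asterisk denotes complex conjugation and an overdot the time derivative. We write $\|\cdot\|$ for the sum of the moduli of the Fourier coefficients. This norm is submultiplicative and dominates the supremum norm $\|\cdot\|_\infty$.

As in [5, 8], we represent $\phi$ as $i\ln(f^*/f)$, but we do not require $f$ to be a trigonometric polynomial. Instead we define

$$f=b(t)\,e^{ikx/2}\exp\Big(i\sum_{j<0}\psi_jz^j\Big),\qquad b=e^{\rho(t)+i\psi_0/2}, \tag{5}$$

with a real function $\rho$ to be chosen. Then $w=f/f^*$ and $H\phi_x=-(\ln|f|^2)_x$. Hence the quantity $\lambda=(f_t+if_x)/f-(w^*+i\gamma)/2$ satisfies

$$2\,\mathrm{Im}\,\lambda=\phi_t-H\phi_x+\sin\phi-\gamma,\qquad 2\,\mathrm{Re}\,\lambda=(\ln|f|^2)_t-\phi_x-\cos\phi. \tag{6}$$

Thus (1) holds if and only if $\lambda$ is real.

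By (5), $(f_t+if_x)/f$ has no positive harmonics. The positive harmonics of $\lambda$ therefore sum to $-v^*/2$, and its mean is $\dot b/b-(k+i\gamma+w_0^*)/2$. If $\lambda$ is real, we choose $\rho$ so that this mean vanishes, and then $\lambda=-\mathrm{Re}\,v$. We obtain

$$f_t+if_x=\tfrac12(f^*+i\gamma f)-(\mathrm{Re}\,v)f,\qquad 2\dot b/b=k+i\gamma+w_0^*. \tag{7}$$

The only nonlinear term in the equation for $f$ is proportional to $v$.

To find how $v$ evolves, note that $U=\phi_x-iH\phi_x=k+4i\beta\sum_{j>0}j\psi_jz^j$ has no negative harmonics. Multiplying (1) by $iw$ gives

$$w_t=-iw_x-Uw-\tfrac12(w^2-1)+i\gamma w. \tag{8}$$

Put $U+w-v-i\gamma=\sum_{l\ge0}B_lz^l$. The negative harmonics of (8) are

$$\dot w_{-j}=-2\beta jw_{-j}-\sum_{l\ge0}B_lw_{-j-l}-\frac12\sum_{l=1}^{j-1}w_{-l}w_{l-j},\qquad j\ge1.$$

By (7), $B_0=k+w_0-i\gamma=2\dot b^*/b^*$. The variables $y_j=e^{2\beta t}b^{*2}w_{-j}$ consequently obey

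$$\dot y_j=-2\beta(j-1)y_j-\sum_{l\ge1}B_ly_{j+l}-\frac12\sum_{l=1}^{j-1}w_{-l}\,y_{j-l}. \tag{9}$$

The linear part of this system is triangular, and $\gamma$ no longer appears explicitly.

### 2.2. The linear system

Dropping $v$ from (7), we consider

$$g_t+ig_x=\tfrac12(g^*+i\gamma g),\qquad g=\sum_{n=0}^Nc_n(t)e^{i\beta(N-2n)x}. \tag{10}$$

Let $E$ be the space of such trigonometric polynomials. Equation (10) splits into the pairs

$$\frac{d}{dt}\begin{pmatrix}c_n\\c_{N-n}^*\end{pmatrix}=\frac12\begin{pmatrix}\zeta_n&1\\1&-\zeta_n\end{pmatrix}\begin{pmatrix}c_n\\c_{N-n}^*\end{pmatrix},\qquad \zeta_n=2\beta(N-2n)+i\gamma(t). \tag{11}$$

In particular,

$$\frac d{dt}\big(|c_0|^2-|c_N|^2\big)=k\big(|c_0|^2+|c_N|^2\big). \tag{12}$$

Let $E_+$ be the open set of $g\in E$ for which the polynomial $Q(z)=e^{ikx/2}g^*=\sum c_n^*z^n$ has no zero in $|z|\le1$. Equivalently, $g=c_0e^{ikx/2}\prod_{j=1}^N(1-\xi_j/z)$ with $c_0\neq0$ and $|\xi_j|<1$. Such a function has the form (5) with $\phi=2\arg g$, and satisfies $\|g\|\le2^N|c_0|$. Moreover,

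$$w=\frac{c_0}{c_0^*}\prod_{j=1}^N\frac{z-\xi_j}{1-\xi_j^*z},$$

so that $v=0$ and $\phi_x>0$.

While a solution of (10) remains in $E_+$, we have $\lambda=0$. By (6), $\phi$ then solves (1), and $(\ln|g|^2)_t=\phi_x+\cos\phi\ge-1$. No zero of $Q$ can therefore reach the unit circle in finite time, and $E_+$ is invariant forward in time.

We call the resulting solutions $2\arg g$ the *$N$-vortex solutions*. They depend on $2N+1$ real parameters. The solutions of [8] are those with $\gamma=0$ and $c_0c_N>0$.

The solution starting from $g=e^{ikx/2}$ will serve as a reference. It has $c_0=a$, $c_N^*=am$ and all other $c_n=0$, where

$$2\dot a/a=k+i\gamma+m,\qquad \dot m=\tfrac12(1-m^2)-(k+i\gamma)m,\qquad a(0)=1,\quad m(0)=0. \tag{13}$$

From (12) and the identity $(|m|^2)_t=(1-|m|^2)\,\mathrm{Re}\,m-2k|m|^2$, we find

$$|a|^2\ge e^{kt},\qquad |m|\le r=\sqrt{1+k^2}-k<1. \tag{14}$$

The corresponding phase is the driven vortex chain of [7],

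$$\Phi(x,t)=\chi-2\arg(1+me^{i\chi}),\qquad \chi=kx+2\arg a. \tag{15}$$

It depends on $N$ and $\beta$ only through $k$, and $\Phi(x,0)=kx$. Since $\Phi_x=k(1-|m|^2)/|1+me^{i\chi}|^2$, (14) gives

$$\sqrt{1+k^2}-1\le\Phi_x\le\sqrt{1+k^2}+1. \tag{16}$$

Next, let $S(s,t)$ be the real-linear propagator of (10) on $E$ from time $t$ to time $s\ge t$. We show that

$$\|S(s,t)\|+\|S(s,t)^{-1}\|\le C\,|a(s)/a(t)|, \tag{17}$$

with $C$ depending only on $N$ and $k$.

Let $(S_{ij})$ be the propagator of the pair $n=0$. By (12), $S_{11}+S_{12}m'\ne0$ whenever $|m'|<1$, so that $|S_{12}|\le|S_{11}|$. The relation $a(s)/a(t)=S_{11}+S_{12}m(t)$ then yields $|S_{11}|\le|a(s)/a(t)|/(1-r)$.

If $g\in E$ and $\|g\|\le1/2$, then $e^{ikx/2}+g\in E_+$. Its image lies in $E_+$ and has leading coefficient at most $\frac32|S_{11}|$ in modulus. The norm of the image is thus at most $\frac32\,2^N|S_{11}|$. Subtracting the case $g=0$, we obtain the bound for $S$.

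The matrices in (11) are traceless. Each block of $S$ is therefore a $2\times2$ matrix of determinant one, acting on $\mathbb C^2$, or on $\mathbb R^2$ when $n=N/2$. Such a matrix has the same Euclidean operator norm as its inverse. This proves (17).

### 2.3. Comparison with the vortex chain

In this subsection periodicity is not assumed. Let $k>0$, and let $\phi(x,0)-kx$ be continuous and bounded, with oscillation $K$. From now on, $C$, $c$ and $\delta$ denote positive constants which may change from line to line. Unless stated otherwise, they depend only on $k$, $K$ and, in the periodic case, $\beta$. They do not depend on $\gamma$.

With the Poisson kernel $P_t(x)=t/[\pi(t^2+x^2)]$, equation (1) becomes

$$\psi(t)=P_t*\psi(0)+\int_0^tP_{t-s}*\big[\gamma(s)-\sin(kx+\psi(s))\big]\,ds. \tag{18}$$

The nonlinearity is globally Lipschitz, so Picard iteration gives a unique global solution. The difference $d$ of two solutions with the same $k$ obeys $d_t=Hd_x-Wd$ with $|W|\le1$. Iterating the integral equation for $e^td$, whose potential $1-W$ lies in $[0,2]$, we get

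$$d(x,t+\tau)=\int G(x,y)\,d(y,t)\,dy,\qquad e^{-\tau}P_\tau(x-y)\le G(x,y)\le e^{\tau}P_\tau(x-y). \tag{19}$$

In particular, ordered solutions remain ordered.

By (16), we can define $\theta$ through

$$\phi(x,t)=\Phi(x+\theta(x,t),t). \tag{20}$$

Comparison with translates of $\Phi$ shows that $\sup_x\theta$ is nonincreasing and $\inf_x\theta$ is nondecreasing. Together with (15), this gives

$$|\phi(x,t)-\phi(y,t)-k(x-y)|\le K_1=K+2\pi. \tag{21}$$

We also have

$$\|\partial_x^j\phi\|_\infty\le C_j,\qquad j\ge1,\quad t\ge t_0=1. \tag{22}$$

To see this, write (18) on the interval $[t-1,t]$ for $\psi(x,\tau)-\psi(0,t-1)-\int_{t-1}^\tau\gamma$. This function is bounded by $K_1+1$, and $\gamma$ enters its equation only as a shift inside the sine. Convolution with $P_\tau$, $\tau\le1$, gains half a derivative in the Hölder–Zygmund scale with norm $O(\tau^{-1/2})$, which is integrable. Repeated use of (18) then yields (22). For smooth periodic data we may take $t_0=0$, with constants depending also on bounds for the derivatives of the data.

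The next step is a version of the squeezing argument for order-preserving equations [13]. Let $I=[x_0,x_0+|I|]$, where $|I|$ is either $\ell=2\pi/k$ or, in the periodic case, $N\ell=\pi/\beta$. Let $s_+$ and $s_-$ be the maximum and minimum of $\theta(\cdot,t)$ on $I$, and put $D(t)=s_+-s_-$. Suppose that

$$s_--\Delta(y)\le\theta(y,t)\le s_++\Delta(y)$$

for all $y$, with some bounded $\Delta\ge0$.

Keeping $s_\pm$ fixed, consider the differences of solutions $d_\pm=\pm[\Phi(\cdot+s_\pm,\cdot)-\phi]$. At time $t$ they are nonnegative on $I$ and at least $-C\Delta$ elsewhere. Since $\Phi(x+\ell,t)=\Phi(x,t)+2\pi$, we also have $\int_I(d_++d_-)\,dy=k|I|D(t)$. For $x\in I$, (19) gives

$$d_\pm(x,t+1)\ge c\int_Id_\pm(y,t)\,dy-CJ,\qquad J=\int\frac{\Delta(y)\,dy}{1+(y-x_0)^2}.$$

By (16), the same lower bounds hold, with other constants, for $\pm[s_\pm-\theta(x,t+1)]$. Adding the two, we arrive at

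$$D(t+1)\le(1-\delta)D(t)+CJ. \tag{23}$$

Under (2), $\theta$ has period $\pi/\beta$, and we can take $\Delta=0$. The intervals $[s_-,s_+]$ are then nested and shrink exponentially to a point $s_\infty$. Hence

$$\|\phi(\cdot,t)-\Phi(\cdot+s_\infty,t)\|_\infty\le Ce^{-\delta t}. \tag{24}$$

This argument gives no useful value of $\delta$. The true rates will come from (7) and (9).

### 2.4. Decay of the negative harmonics

We return to periodic solutions. The function $e^{i\Phi}=(e^{i\chi}+m^*)/(1+me^{i\chi})$ has mean $m^*$ and no negative harmonics. By (24), both $|w_0-m^*|$ and the $L^2$ norm of $v$ over a period are at most $Ce^{-\delta t}$. Carlson's inequality $\|v\|^2\le C\|v\|_{L^2}\|v_x\|_{L^2}$ and (22) show that $\|v\|$ also decays exponentially.

Equations (7) and (13) give $(\ln|b/a|^2)_t=\mathrm{Re}(w_0-m^*)$, which is integrable. Normalizing $|b(t_0)|=|a(t_0)|$ and using (22) in (5), we obtain

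$$\int_{t_0}^\infty\|v\|\,dt\le C,\qquad c|a|\le|b|\le C|a|,\qquad c|a|\le|f|\le\|f\|\le C|a|. \tag{25}$$

By (22), $\sum_{l\ge1}|B_l|\le M$ for some constant $M$. We introduce the weights

$$\omega_1=1,\qquad \omega_j=\omega_{j-1}\max\Big\{1,\frac{M+1}{2\beta(j-1)}\Big\},\quad j\ge2,$$

which are nondecreasing and eventually constant. Let $Y=\sum_{j\ge1}\omega_j|y_j|$ and $Y_2=Y-|y_1|$.

When we estimate $\dot Y$ or $\dot Y_2$ from (9), the linear terms contribute nothing proportional to $|y_1|$. For $j\ge2$, the coefficient of $|y_j|$ is at most

$$-2\beta(j-1)\omega_j+\sum_{l=1}^{j-1}|B_l|\omega_{j-l}\le-(M+1)\omega_{j-1}+M\omega_{j-1}\le-1.$$

The quadratic terms contribute at most $C\|v\|Y$. All series converge locally uniformly in $t$ by (22). Thus, for almost every $t$,

$$\max(\dot Y,\dot Y_2)+\sum_{j\ge2}|y_j|\le C\|v\|Y. \tag{26}$$

Gronwall's inequality and (25) give $Y(t)\le CY(t_0)\le C\|v(t_0)\|$. In the original variables,

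$$\|v(t)\|\le C\|v(t_0)\|\,R(t),\qquad R(t)=\frac{e^{-2\beta t}}{|a(t)|^2}\le e^{-2\beta(N+1)t}. \tag{27}$$

## 3. Large time asymptotics

### 3.1. Periodic solutions

Let $\Pi$ be the Fourier projection onto $E$. It commutes with complex conjugation. The frequencies of $f$ are at most $k/2$, and those of $(w-v)f^*$ are at least $-k/2$. Since $f=(w-v)f^*+vf^*$, the part of $f$ outside $E$ comes from $vf^*$ alone. Thus $\|f-\Pi f\|\le\|v\|\,\|f\|$.

By (7), $\Pi f$ solves (10) with the source term $-F$, where $F=\Pi[(\mathrm{Re}\,v)f]$. In view of (25) and (27), both $\|f-\Pi f\|$ and $\|F\|$ are at most $Ce^{-2\beta t}/|a|$. We define

$$g(t)=\Pi f(t)-\int_t^\infty S(s,t)^{-1}F(s)\,ds. \tag{28}$$

By (17), the integrand is bounded by $Ce^{-2\beta s}/|a(t)|$. The integral therefore converges, $g$ solves (10), and

$$\|f-g\|\le Ce^{-2\beta t}/|a|,\qquad |g/f-1|\le CR(t). \tag{29}$$

Choose $T$ so that the last bound is at most $1/2$ for $t\ge T$. By (5), $e^{ikx/2}f^*$ extends analytically to $|z|<1$ and has no zero in the closed disc. Rouché's theorem shows that $g\in E_+$ for $t\ge T$. Hence $\tilde\phi=\phi+2\arg(g/f)$ is an $N$-vortex solution, and $\|\phi-\tilde\phi\|_\infty\le CR(t)$.

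To see that $\tilde\phi$ is unique, let $\phi^1=2\arg g^1$ and $\phi^2=2\arg g^2$ be $N$-vortex solutions on $t\ge T$. In this paragraph the constants depend on them. The estimates (22) and (25) apply to both, with $f=g^1$ and $f=g^2$. By (5), $g^1=\kappa g^2e^\eta$, where $\kappa(t)=|c_0^1/c_0^2|$ is bounded, $\mathrm{Re}\,\eta$ is bounded, and the root mean square of $\eta$ is at most $\|\phi^1-\phi^2\|_\infty$. All norms on $E$ being equivalent,

$$\|g^1(t)-\kappa(t)g^2(t)\|\le C|a(t)|\,\|\phi^1-\phi^2\|_\infty. \tag{30}$$

Applying $S(t,T)^{-1}$ and (17), we get

$$\|g^1(T)-\kappa(t)g^2(T)\|\le C|a(t)|^2\|\phi^1-\phi^2\|_\infty.$$

The left-hand side has a positive lower bound unless $g^1$ is a positive multiple of $g^2$. In that case $\phi^1-\phi^2$ is a constant. Either way, distinct $N$-vortex solutions satisfy

$$\|\phi^1-\phi^2\|_\infty\ge c\,|a(t)|^{-2}. \tag{31}$$

Since $R=o(|a|^{-2})$, at most one of them lies within $O(R)$ of $\phi$.

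It remains to show that $R$ cannot be replaced by a smaller function. Take

$$\phi(x,0)=kx+2\epsilon\cos2\beta(N+1)x,\qquad 0<\epsilon\le1.$$

We may use $t_0=0$, with constants independent of $\epsilon$. Since $\|v(0)-i\epsilon z^{-1}\|\le C\epsilon^2$, we have $|y_1(0)|\ge\epsilon-C\epsilon^2$ and $Y_2(0)\le C\epsilon^2$. Section 2.4 gives $Y\le C\epsilon$ and $\int_0^\infty\|v\|\,dt\le C\epsilon$. Integrating (26) for $Y_2$, we find

$$\int_0^\infty\sum_{j\ge2}|y_j|\,dt\le C\epsilon^2.$$

By (9), $|\dot y_1|\le M\sum_{j\ge2}|y_j|$. For small $\epsilon$, therefore, $|y_1|\ge\epsilon/2$ at all times, and $|w_{-1}|\ge c\epsilon R$. For any $N$-vortex solution $\tilde\phi$, the function $e^{i\tilde\phi}$ has no negative harmonics, so $\|\phi-\tilde\phi\|_\infty\ge|w_{-1}|$. We have proved the main result.

**Theorem 1.** *Let $\gamma(t)$ be continuous, and let $\phi$ solve (1) with any continuous initial datum satisfying (2). Let $a(t)$ be defined by (13). There is a unique $N$-vortex solution $\tilde\phi$ such that*

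$$\|\phi(\cdot,t)-\tilde\phi(\cdot,t)\|_\infty\le C\,\frac{e^{-2\beta t}}{|a(t)|^2},\qquad t\ge T.$$

*The constants $C$ and $T$ depend only on $N$, $\beta$ and the oscillation of $\phi(x,0)-kx$. Distinct $N$-vortex solutions obey (31). For every $N$, $\beta$ and $\gamma$, there is a solution whose distance from the whole $N$-vortex family is at least $ce^{-2\beta t}|a(t)|^{-2}$ for all $t\geq0$.*

### 3.2. Constant bias

Let $\gamma$ be constant, and put $\nu_n=\frac12\sqrt{1+\zeta_n^2}$ with $\mathrm{Re}\,\nu_n\ge0$. Then (11) gives

$$c_n(t)=c_n(0)\cosh\nu_nt+\frac{\zeta_nc_n(0)+c^*_{N-n}(0)}{2\nu_n}\sinh\nu_nt, \tag{32}$$

with the obvious limit if $\nu_n=0$.

For $\mathrm{Re}\,\zeta>0$, the square of $\sqrt{1+\zeta^2}/\zeta$ is $1+\zeta^{-2}$, which never lies in $(-\infty,0]$. By continuity from the positive real axis, $\mathrm{Re}(\zeta/\sqrt{1+\zeta^2})>0$. This has two consequences. First, $\mathrm{Re}\,\nu_n$ increases strictly with $|N-2n|$. Second, $|a|$ is comparable to $e^{\mathrm{Re}\,\nu_0t}$, so that Theorem 1 takes the form (3).

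The growing eigenvector of the pair $n=0$ is $(1,m_\infty)$. It generates the travelling chain of [6, 7],

$$\Phi_\infty=\chi-2\arg(1+m_\infty e^{i\chi}),\qquad \chi=kx+2t\,\mathrm{Im}\,\nu_0,\qquad m_\infty=\sqrt{1+(k+i\gamma)^2}-k-i\gamma. \tag{33}$$

For a solution in $E_+$, (12) forces $|c_0|\to\infty$. Hence

$$(c_0,c_N^*)=Ae^{\nu_0t}(1,m_\infty)+O(e^{-\mathrm{Re}\,\nu_0t}),\qquad A\ne0,$$

and the phase of $A$ amounts to a translation. If $N\ge2$, the remaining coefficients are $O(e^{\mathrm{Re}\,\nu_1t})$. The only exception is $N=2$, $|\gamma|=1$, where $\nu_1=0$ and $c_1=O(t)$. The relative size of the correction to the chain is thus $e^{-\mu t}$, with

$$\mu=2\,\mathrm{Re}\,\nu_0\quad(N=1),\qquad \mu=\mathrm{Re}(\nu_0-\nu_1)\quad(N\ge2). \tag{34}$$

The error in (3) is smaller than this, so the estimate passes to every solution.

For $N=1$, (31) shows that the rate is attained. For $N\ge2$, choose $g^1$ in which the pair $n=1$ has its maximal growth, and apply (30) with $g^2$ any translate of the chain. This gives the following statement.

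**Theorem 2.** *For constant $\gamma$, every solution of (1) and (2) satisfies $\|\phi(\cdot,t)-\Phi_\infty(\cdot+s,t)\|_\infty=O(e^{-\mu t})$ for some constant $s$. An extra factor $t$ is needed when $N=2$ and $|\gamma|=1$. The rate (34) is optimal.*

For $\gamma=0$ we have $\partial_x\Phi_\infty=k^2/(\sqrt{1+k^2}+\cos kx)$, the limiting profile found in [8]. In the example $N=2$, $\beta=0.2$ of that paper, $\mu=(\sqrt{1.64}-1)/2\approx0.14$. The exponent in (3) is $0.4+\sqrt{1.64}\approx1.68$. An arbitrary solution thus approaches an explicit one about twelve times faster than it approaches the steady state.

### 3.3. Nonperiodic solutions

We now assume only that $\phi(x,0)-kx$ is bounded and continuous. We first show that $\theta$ becomes nearly $\ell$-periodic, using a quantitative form of the sliding method [14].

The function $d_\sigma(x,t)=\phi(x+\sigma,t)-\phi(x,t)-2\pi$ is a difference of two solutions. By (21), for any $L>0$,

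$$\Big|\int_{x-L}^{x+L}d_\sigma(y,t)\,dy-2kL(\sigma-\ell)\Big|\le K_1|\sigma|. \tag{35}$$

Indeed, the integral equals $\int_0^\sigma[\phi(x+L+s,t)-\phi(x-L+s,t)]\,ds-4\pi L$.

Suppose that $\pm d_{\ell\pm\epsilon}\ge0$ everywhere at time $n\ge1$, with $0<\epsilon\le K_1/k$. By (21), this is true for $n=1$ and $\epsilon=K_1/k$. Taking $L=C/\epsilon$ with $C$ large, we see from (35) that the integral of $\pm d_{\ell\pm\epsilon}$ over every interval of length $2L$ is at least one. Then (19) gives

$$\pm d_{\ell\pm\epsilon}(x,n+1)\ge e^{-1}P_1(L)\ge c\epsilon^2.$$

By (22), $d_\sigma$ is uniformly Lipschitz in $\sigma$. The hypothesis therefore holds at time $n+1$ with $\epsilon$ replaced by $\epsilon-c\epsilon^2$, where we take $c<k/K_1$.

The resulting sequence satisfies $1/\epsilon_{n+1}\ge1/\epsilon_n+c$, so that $\epsilon_n\le C/n$. The signs persist between integer times by (19). Using (22) again, we get $|d_\ell|\le C/t$, and (16) yields

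$$|\theta(x+\ell,t)-\theta(x,t)|\le C/t,\qquad t\ge1. \tag{36}$$

Since the oscillation of $\theta$ is bounded, we can now apply (23) on any interval $I$ of length $\ell$, with

$$\Delta(y)=C\min\{1,(1+|y-x_0|)/t\}.$$

For $t\ge2$ we have $J\le Ct^{-1}\ln t$, and iterating (23) gives $D(t)\le Ct^{-1}\ln t$. Finally, $|\theta(x,t)-\theta(x_0,t)|\le D(t)+\Delta(x)$. With $s=\theta(x_0,t)$, we obtain the following result.

**Theorem 3.** *Let $\gamma(t)$ be continuous, let $k>0$, and let $\phi(x,0)-kx$ be bounded and continuous. For every $x_0$ and $t\ge2$ there is a shift $s$ such that*

$$|\phi(x,t)-\Phi(x+s,t)|\le C\,\frac{|x-x_0|+\ln t}{t}\qquad\text{for all }x.$$

*The constant $C$ depends only on $k$ and the oscillation of $\phi(x,0)-kx$.*

For constant $\gamma$, Theorem 2 with $N=1$ allows us to replace $\Phi$ by $\Phi_\infty$, with $C$ then depending also on $\gamma$.

### 3.4. Mean voltage

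By (13), (15) and (20), all the solutions of section 3.3 satisfy

$$\phi=kx+\int_0^t(\gamma+\mathrm{Im}\,m)\,dt'+O(1).$$

Let $\gamma=\gamma_0+\gamma_1(t)$, where $\gamma_1$ is periodic with zero mean. We compute $V(k,\gamma_0)=\lim_{t\to\infty}\phi/t$.

Let $\hat m$ solve the Riccati equation in (13) with $\hat m(0)=1$. By (12), $|\hat m|\le1$ for $k\ge0$. If $k>0$, the inequality is strict for $t>0$, so $\hat m$ generates a solution of (1) which stays at a bounded distance from $\Phi$. We may therefore use $\hat m$ in place of $m$.

The average $t^{-1}\int_0^t\mathrm{Im}\,\hat m\,dt'$ is a bounded harmonic function of $k+i\gamma_0$ in the right half-plane, continuous up to the boundary. It is thus the Poisson integral of its values at $k=0$. There $\hat m=e^{-i\varphi}$, where $\dot\varphi=\gamma_0+\gamma_1-\sin\varphi$ is the equation of a point junction. Let $V_0(\gamma_0)=\lim\varphi/t$ be its rotation number. Dominated convergence gives

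$$V(k,\gamma_0)=\gamma_0+\frac k\pi\int_{-\infty}^\infty\frac{V_0(s)-s}{(s-\gamma_0)^2+k^2}\,ds. \tag{37}$$

The function $V_0$ is nondecreasing and not constant. Hence $V$ is real analytic and strictly increasing in $\gamma_0$ for every $k>0$, and all the Shapiro steps of $V_0$ disappear.

The Riccati form of the point junction is well known [15], and the harmonic extension of a rotation number is an idea of Johnson and Moser [16]. For $\gamma_1=0$, (33) gives $V=\mathrm{Im}\sqrt{1+(k+i\gamma_0)^2}$, the characteristic of the chain obtained in [7]. Up to normalization, (37) is the effective Hamiltonian of [11] in one dimension, for the sinusoidal potential and a spatially uniform periodic stress.

## 4. Conclusion

We have shown that the linear system (11) governs the large time behaviour of every periodic solution of (1) with positive winding number, whatever the bias current. The key step is the pair of exact equations (7) and (9). They isolate the only obstruction to linearization and show that it decays faster than any motion within the explicit family. The $N$-vortex solutions thus play the role of an inertial manifold with exponential tracking [17], for which both the dynamics and the optimal rate of attraction are known.

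We end with three comments. First, negative slopes are covered by the reflection $x\to-x$, but zero slope must be excluded. For $N=0$, the analogue of the explicit family consists of solutions independent of $x$. It cannot attract all data, because for $\gamma=0$ and $2\beta<1$ there is the static solution [4, 18]

$$\phi=\pi+2\tan^{-1}\Big[\frac{\sqrt{1-4\beta^2}}{2\beta}\sin2\beta x\Big].$$

Second, Theorem 1 is an asymptotic statement. The parameters of $\tilde\phi$ are given by (28) in terms of the solution, and we have no closed expression for them in terms of general initial data. Third, we do not know whether the logarithm in Theorem 3 is necessary, or whether nonperiodic solutions are also tracked by solutions of the linear equation in (10).
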